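# The structure of class-preserving outer automorphism groups and of Tate–Shafarevich algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burnside asserted that the group $\operatorname{Out}_c(G)$ of class-preserving outer automorphisms of a finite group is abelian. This is false. We prove that its commutator subgroup is always nilpotent. Murai, after finding an error in Sah's proof that $\operatorname{Out}_c(G)$ is solvable, had derived a weaker statement from the Alperin–McKay conjecture. For a finite-dimensional Lie algebra or superalgebra $L$ over an algebraically closed field, we prove that the algebra Ш$(L)$ of almost inner derivations modulo inner ones is nilpotent. We show that Ш$(L)$ can be non-abelian over every field, which answers a question of Kunyavskii and Ostapenko over $\mathbb C$. We also determine the fields of characteristic zero over which it is always solvable.

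## 1. Introduction

An automorphism of a finite group $G$ is *class-preserving* if it maps every element to a conjugate. These automorphisms form a group $\operatorname{Aut}_c(G)$, and $\operatorname{Out}_c(G)=\operatorname{Aut}_c(G)/\operatorname{Inn}(G)$.

A derivation $D$ of a Lie algebra $L$ is *almost inner* if $Dx\in[L,x]$ for all $x$. For superalgebras, following Serganova and Vaintrob [SV], this is required for homogeneous $D$ and $x$. The quotient Ш$(L)=\operatorname{aDer}(L)/\operatorname{ad}L$ is the *Tate–Shafarevich algebra* of $L$ [KO]. All algebras below are finite-dimensional, and superalgebras are over fields of characteristic $\neq2$.

These invariants vanish for finite simple groups [FS] and for simple complex Lie superalgebras [SV]. We study their structure in general.

### Previous results

Burnside [B, Note B] asserted that $\operatorname{Out}_c(G)$ is abelian. Sah [S] gave non-abelian examples and stated that $\operatorname{Out}_c(G)$ is solvable, granting the Schreier conjecture. Laue [La] obtained finer results for solvable $G$, for instance supersolvability when every chief factor is complemented (see [K, §3]). Murai [M] found Sah's proof of solvability to be incorrect. He repaired the result conditionally: the Alperin–McKay conjecture implies that $\operatorname{Out}_c(G)$ has $p$-length at most one for every prime $p$.

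Kunyavskii and Ostapenko observed that very little is known about the structure of Ш$(L)$, and asked whether it can be non-abelian [KO, Question 4.1(i)]. Dietrich and de Graaf [DG] found an example over $\mathbb F_3$ by computer. Its Tate–Shafarevich algebra becomes zero over $\mathbb F_{27}$.

### New results

**Theorem A.** *For every finite group $G$, the commutator subgroup of $\operatorname{Out}_c(G)$ is nilpotent.*

So Burnside's assertion is true modulo the Fitting subgroup. A group with nilpotent commutator subgroup has $p$-length at most one for all $p$. Theorem A therefore strengthens Murai's conclusion and removes his hypothesis. The classification of finite simple groups is used only in Lemma 2.1. Section 3 shows that $\operatorname{Out}_c(G)$ itself need not be nilpotent, so the bound $2$ on its Fitting length is sharp.

**Theorem B.** *If $L$ is a Lie algebra or Lie superalgebra over an algebraically closed field, then* Ш$(L)$ *is nilpotent.*

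**Theorem C.** *Over any field, every nilpotent Lie algebra of class at most $2$ embeds in* Ш$(L)$ *for some nilpotent Lie algebra $L$ of class $3$. In particular,* Ш$(L)$ *can be non-abelian over $\mathbb C$.*

Call a derivation *2-inner* if on each pair of elements it agrees with an inner derivation. For these derivations Burnside's assertion holds exactly.

**Theorem D.** *For a Lie algebra over an infinite field, the commutator of two 2-inner derivations is inner.*

Theorem B needs its hypothesis on the field.

**Theorem E.** *Let $\operatorname{char}k=0$. Then* Ш$(L)$ *is solvable for all Lie algebras $L$ over $k$ if and only if every finite-dimensional division algebra over $k$ is commutative. Over $\mathbb R$, the only simple algebra that occurs as a subalgebra of some* Ш$(L)$ *is $\mathfrak{so}(3)$.*

Section 7 gives short counterexamples to the two conjectures of [SV], and to the ideal conjecture of [BDV] in positive characteristic.

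## 2. Proof of Theorem A

A class-preserving automorphism stabilizes every normal subgroup and induces a class-preserving automorphism of every quotient. We use this without comment.

### 2.1. Simple groups

**Lemma 2.1.** *Let $S$ be a non-abelian finite simple group and let $X\trianglelefteq Y\le\operatorname{Out}(S)$. If $X$ and $Y$ have the same orbits on the conjugacy classes of $S$, then $Y/X$ is cyclic.*

*Proof.* We may assume that $\operatorname{Out}(S)$ is not cyclic. Then $S$ is of Lie type in some characteristic $p$ (we regard $A_6$ as $\mathrm{PSL}_2(9)$), and is not a Suzuki or Ree group. By [GLS, Theorem 2.5.12], $\operatorname{Out}(S)=O\rtimes\Phi\Gamma$, where $O$, $\Phi$, $\Gamma$ are the groups of diagonal, field and graph automorphisms, and the following hold.

- $O$ has order prime to $p$. It is cyclic unless $S=D_{2m}(q)$ with $q$ odd. In that case $O\cong C_2^2$, and its centralizer in $\operatorname{Out}(S)$ is $O\times\Phi$.
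- $\Phi\Gamma$ is cyclic unless $S$ is untwisted of type $A_n$ ($n\ge2$), $D_n$ or $E_6$. In those cases $\Phi\Gamma=\operatorname{Aut}(\mathbb F_q)\times\Gamma$, where $\Gamma$ is the symmetry group of the Dynkin diagram.

Let $u\in S$ be a regular unipotent element. Its centralizer in the adjoint algebraic group is unipotent [C, §5.1]. Hence its centralizer in $\operatorname{Inndiag}(S)$ lies in $S$, and the stabilizer $Y_u$ of the class $u^S$ meets $O$ trivially. By hypothesis $Y=XY_u$. So $Y/X$ is a quotient of $Y_u$, which embeds in $\Phi\Gamma$. It remains to treat the untwisted types $A_n$, $D_n$, $E_6$ with $q\ge4$, together with $D_4(2)$ and $D_4(3)$.

We use Steinberg's theorems [St, §13]. In characteristic $p$, the absolutely irreducible modules of the simply connected finite group are the pairwise non-isomorphic modules $L(\lambda)$, where $\lambda=\sum a_i\omega_i$ and $0\le a_i\le q-1$. If $\lambda$ lies in the root lattice plus $(q-1)$ times the weight lattice, then $L(\lambda)$ is an $S$-module. The group $O$ fixes each of these modules, and $\Gamma$ permutes the $a_i$. The group $\Phi$ shifts the base-$p$ digits of the $a_i$ cyclically. Thus it fixes the values $0$ and $q-1$, and multiplies the other values by a power of $p$ modulo $q-1$.

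By Brauer's permutation lemma, $X$ and $Y$ have the same number of orbits on the irreducible $p$-modular representations of $S$. Since $X\le Y$, they have the same orbits.

Suppose first that $S$ is $A_2(4)$, $D_4(2)$ or $D_4(3)$. Then $(O,\Phi\Gamma)$ is $(C_3,C_2^2)$, $(1,S_3)$ or $(C_2^2,S_3)$. If $Y/X$ is not cyclic, then $Y$ maps onto $\Phi\Gamma$ and $|X|$ divides $|O|$. As $X$ is normal in $Y$, this forces $X\le O$. But then $X$ fixes $L((q-1)\omega_1)$ and $Y$ does not, a contradiction.

In the remaining cases choose $\lambda$ as follows, in Bourbaki's numbering.

| Type | $\lambda$ |
|---|---|
| $A_2$, $q\ge5$ | $3\omega_1$ |
| $A_3$ | $(q-1)\omega_1+2\omega_2$ |
| $A_n$, $n\ge4$ | $(q-1)\omega_2+\omega_1+\omega_n$ |
| $D_4$ | $(q-1)\omega_1+2\omega_3$ |
| $D_n$, $n\ge5$ | $(q-1)\omega_n+\omega_2$ |
| $E_6$ | $(q-1)\omega_1+\omega_2$ |

Each $L(\lambda)$ is an $S$-module. An element of $\Phi\Gamma$ fixing it preserves the positions of the coefficients $0$ and $q-1$, so it lies in $\Phi$. If this element is nontrivial, with fixed field $\mathbb F_{q_0}$, then $(q-1)/(q_0-1)$ divides the remaining coefficient $1$, $2$ or $3$. This is impossible, because that ratio is at least $3$, with equality only for $q=4$.

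So the stabilizer of $L(\lambda)$ in $\operatorname{Out}(S)$ is $O$, and $Y=X(Y\cap O)$. If $Y/X$ is not cyclic, then $O\cong C_2^2$, $O\le Y$ and $X\cap O=1$. Thus $Y=X\times O$, and $X$ embeds in $\Phi$, so $X$ is cyclic. Then $Y$ is abelian and $Y/Y_u$ is cyclic. But $O$ embeds in $Y/Y_u$, a contradiction. ∎

**Corollary 2.2.** *Let a group $A$ act on a finite group $T$ by class-preserving automorphisms, inducing all inner ones. Let $S$ be a simple factor of a non-abelian minimal normal subgroup of $T$. Let $X$ and $Y$ be the images in $\operatorname{Out}(S)$ of $N_T(S)$ and of the stabilizer $A_S$. Then $X\trianglelefteq Y$ and $Y/X$ is cyclic.*

*Proof.* Normality is clear. If $1\ne s\in S$ and $\alpha\in A_S$, then $\alpha(s)=tst^{-1}$ for some $t\in T$, and $t$ must normalize $S$. So Lemma 2.1 applies. ∎

### 2.2. The action on first cohomology

The next lemma, and the reduction to a single simple factor that follows it, are standard (compare [AG]).

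**Lemma 2.3.** *Let $W$ be an irreducible module for a finite group $T$. Suppose that $T_1,T_2\trianglelefteq T$ centralize each other and both act nontrivially on $W$. Then $H^1(T,W)=0$.*

*Proof.* Since $W^{T_1}=0$, restriction embeds $H^1(T,W)$ in $H^1(T_1,W)^{T_2}$. As a $T_2$-module, $H^1(T_1,W)$ is a subquotient of a sum of copies of $W$. By Clifford's theorem it has no trivial composition factor. ∎

**Proposition 2.4.** *Let $N$ be an abelian minimal normal subgroup of $G$. Put $A=\operatorname{Aut}_c(G)$, $C=C_G(N)$, and let $E$ be the finite field $\operatorname{End}_G(N)$. Then:*

1. *$A$ acts $E$-linearly on $N$;*
2. *$A$ acts on $\operatorname{Hom}_G(C,N)$ by scalars from $E$;*
3. *$A'$ acts trivially on $H^1(G/C,N)$.*

*Proof.* (1) An element $\alpha\in A$ acts semilinearly on $N$, with respect to some $\theta\in\operatorname{Aut}(E)$. For $g\in G$ we have $\theta(\operatorname{tr}_Eg)=\operatorname{tr}_E\alpha(g)=\operatorname{tr}_Eg$. The image of $G$ spans $\operatorname{End}_E(N)$ over the prime field, so these traces span $E$. Hence $\theta=1$.

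(2) A nonzero $f\in\operatorname{Hom}_G(C,N)$ is surjective, and its kernel is normal in $G$. So $\alpha\cdot f$ has the same kernel, and $\alpha\cdot f\in Ef$. An $E$-linear map preserving every line is a scalar.

(3) Let $Q\cong G/C$ and $\bar A$ be the images of $G$ and $A$ in $\mathrm{GL}_E(N)$. Then $Q\trianglelefteq\bar A$, and conjugation by $\bar A$ preserves the classes of $Q$. We may assume $H^1(Q,N)\ne0$.

Let $M$ be a minimal normal subgroup of $Q$. By Lemma 2.3 it is non-abelian, say $M=S_1\times\dots\times S_m$. Since $N^M=0$, we have $H^1(M,N)\ne0$. By Lemma 2.3, exactly one $S_i$ acts nontrivially on some irreducible $M$-summand of $N$. By Clifford's theorem the same is true of every summand. Therefore $N=\bigoplus N_i$, where $N_i=[N,S_i]$.

Put $H=N_Q(S_1)$ and $\bar A_1=N_{\bar A}(S_1)$, so that $\bar A=Q\bar A_1$. The module $N$ is induced from the $H$-module $N_1$. Hence $N_1$ is irreducible and $\operatorname{End}_H(N_1)=E$. Shapiro's lemma and restriction give $\bar A_1$-equivariant maps
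$$H^1(Q,N)\cong H^1(H,N_1)\hookrightarrow H^1(S_1,N_1).$$
By Lemma 2.3, $C_Q(S_1)$ acts trivially on $N_1$.

If $\alpha\in C_{\bar A}(S_1)$, then $[\alpha,H]\le C_Q(S_1)$. So $\alpha$ commutes with $H$ on $N_1$ and acts there as a scalar. It acts on $H^1(S_1,N_1)$ by the same scalar. Also $Q$ acts trivially on $H^1(Q,N)$. Thus $HC_{\bar A}(S_1)$ acts on $H^1(Q,N)$ by scalars.

By Corollary 2.2, $\bar A_1/HC_{\bar A}(S_1)$ is cyclic. So the image of $\bar A$ in $\mathrm{GL}_E(H^1(Q,N))$ is cyclic modulo a central subgroup, and hence abelian. ∎

### 2.3. The induction

**Proposition 2.5.** *Let $N$ be a minimal normal subgroup of $G$. Put $A=\operatorname{Aut}_c(G)$ and $I=\operatorname{Inn}(G)$, and let $B$ be the kernel of the action of $A$ on $G/N$. Then $[B,A',A',A']\le I$.*

*Proof.* Suppose that $N$ is abelian. An element of $B$ commutes with the action of $G$ on $N$, so it acts on $N$ as a scalar from $E$. By Proposition 2.4(1), $[B,A]\le B_0:=C_B(N)$.

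Each $\beta\in B_0$ has the form $g\mapsto f(g)g$ for a cocycle $f\colon G\to N$. This gives an $A$-equivariant homomorphism $B_0\to H^1(G,N)$ whose kernel lies in $I$. By Proposition 2.4, $A'$ acts trivially on the two outer terms of the exact sequence
$$H^1(G/C,N)\to H^1(G,N)\to\operatorname{Hom}_G(C,N).$$
Hence $[B_0,A',A']\le I$, as required.

Now suppose that $N$ is non-abelian. Let $\Omega$ be its set of simple factors, and let $\pi\colon A\to\operatorname{Out}(N)$ be the natural map. Since $Z(N)=1$, an automorphism that is trivial on $N$ and on $G/N$ is trivial. Thus $B\cap\ker\pi\le I$. Also $\pi(B)$ centralizes $\pi(I)$, because $\beta(g)\in gN$ for $\beta\in B$.

We claim that $A$ and $B$ commute on $\Omega$. Let $\alpha\in A$, and let $\beta\in B$ act nontrivially on $\Omega$. Since $\beta$ commutes with the transitive action of $G$, it has no fixed point. Given $\omega\in\Omega$, choose $x\in N$ with exactly two nontrivial components, at $\omega$ and $\beta\omega$, of different orders. Write $\alpha(x)=gxg^{-1}$. Then $\alpha\omega=g\omega$ and
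$$\alpha\beta\omega=g\beta\omega=\beta g\omega=\beta\alpha\omega.$$
This proves the claim. So $[B,A]\le B_1$, where $B_1$ is the kernel of the action of $B$ on $\Omega$.

Fix $S\in\Omega$, and let $X,Y$ be as in Corollary 2.2. Since $\pi(B_1)$ centralizes $\pi(I)$, which is transitive on $\Omega$, the projection $\pi(B_1)\to\operatorname{Out}(S)$ is injective. Its image centralizes $X$. Now $A=IA_S$, and $I$ acts trivially on $\pi(B_1)$. So $A$ acts on $\pi(B_1)$ through a quotient of the cyclic group $Y/X$. Therefore $[B_1,A']\le B\cap\ker\pi\le I$. ∎

*Proof of Theorem A.* Use induction on $|G|$, with the notation above. By the result for $G/N$, some term $\gamma_c(A')$ of the lower central series of $A'$ induces only inner automorphisms of $G/N$. That is, $\gamma_c(A')\le IB$. By Proposition 2.5, $\gamma_{c+3}(A')\le I$. ∎

## 3. Sharpness of Theorem A

**Proposition 3.1.** *There is a finite solvable group $G$ such that $\operatorname{Out}_c(G)$ is not nilpotent.*

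*Proof.* Let $E=\mathbb F_{49}$, with conjugation $c\mapsto\bar c$. Choose $i\in E$ with $i^2=-1$, so that $\bar i=-i$. Give $Y=E^2$ an anisotropic symmetric bilinear form. Let $J\neq0$ be a skew-adjoint $E$-linear operator, so that $y^\perp=EJy$ for $y\ne0$.

Let $V$ be the space of antilinear maps $v\colon Y\to Y$ for which the form $(vz,z')$ is skew-Hermitian. Let $N$ be a second copy of $Y$. Define a Lie algebra $P=Y\oplus V\oplus N$ over $\mathbb F_7$, graded in degrees $1,2,3$, by
$$[y,y']\colon z\mapsto\overline{(y,z)}\,y'-\overline{(y',z)}\,y,\qquad [v,y]=v(y)\in N.$$
The Jacobi identity follows from the symmetry of the form. We view $P$ as a $7$-group through the Baker–Campbell–Hausdorff formula.

A similitude $g$ of $Y$ with multiplier $\nu$ acts on $P$ by
$$(y,v,n)\mapsto(gy,\ \bar\nu gvg^{-1},\ \bar\nu gn).$$
Let $R$ be the group of similitudes of determinant $1$. It is solvable of order prime to $7$. For $r\in R$ we have $\nu=\pm1$ and $\nu r=JrJ^{-1}$. Hence a nontrivial $r$ fixes no nonzero vector of $Y$ or $N$. Put $G=P\rtimes R$.

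The automorphisms
$$\alpha(y,v,n)=(iy,v,-in),\qquad w(y,v,n)=(y,v,n+Jy)$$
of $P$ commute with $R$; note that $\alpha$ is the action of the scalar $i$. Extend them to $G$ by the identity on $R$. Then $w$ has order $7$ and $\alpha w\alpha^{-1}=w^{-1}$.

The automorphism $w$ is not inner. Indeed, an element inducing it would lie in $V\oplus N$, and would therefore induce an antilinear map $Y\to N$. It remains to show that $\alpha$ and $w$ preserve classes.

By coprime action, an element outside $P$ is conjugate to some $xr$ with $1\ne r\in R$ and $x\in C_P(r)\subseteq V$. Both $\alpha$ and $w$ fix $xr$.

Let $x=(y,v,n)\in P$. If $y\ne0$, conjugation by $V$ can add any vector of $y^\perp$ to $n$. So $w$ preserves the class of $x$.

For $0\ne a\in Y$, let $\rho_a$ be the reflection fixing $a$ and negating $a^\perp$. Since $\pm i\rho_a\in R$, it suffices to find a conjugate of $x$ fixed by $\alpha$ or by some $\pm\rho_a$.

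- If $y\ne0$, the $(-1)$-eigenspaces of $\rho_y$ on $V$ and $N$ are $[y^\perp,y]$ and $y^\perp$. Conjugating first by $y^\perp\subset Y$ and then by $V$ makes $x$ fixed by $\rho_y$.
- If $y=0$, conjugation by $Y$ adds any vector of $v(Y)$ to $n$. If $v$ is invertible, we reach $(0,v,0)$, which $\alpha$ fixes. If $v(Y)=Ea\ne0$, we can arrange $n\in a^\perp$, and then $-\rho_a$ fixes $x$. If $v=0$ and $n\neq 0$, then $\rho_n$ fixes $x$. ∎

## 4. Proofs of Theorems B and D

*Proof of Theorem B.* We treat a Lie algebra as purely even. We use Engel's theorem in the following form, a case of Jacobson's theorem on weakly closed sets [J, Ch. II]: a Lie superalgebra is nilpotent if all its even elements are ad-nilpotent. Odd elements are then ad-nilpotent too, since $(\operatorname{ad}y)^2=\frac12\operatorname{ad}[y,y]$.

Choose an even $x\in L$ for which the generalized null space $\mathfrak c$ of $\operatorname{ad}x$ has minimal dimension. For $y$ in a dense open subset of $\mathfrak c_{\bar0}$, the operator $\operatorname{ad}y$ is invertible on $L/\mathfrak c$. By minimality it is then nilpotent on $\mathfrak c$. By density, $\operatorname{ad}y$ is nilpotent on $\mathfrak c$ for all $y\in\mathfrak c_{\bar0}$. So $\mathfrak c$ is nilpotent.

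Let $F=\{D\in\operatorname{aDer}(L):Dx=0\}$. This subalgebra maps onto Ш$(L)$. It preserves each generalized eigenspace $L^t$ of $\operatorname{ad}x$. Let $D\in F$ and $y\in L^t$ be homogeneous. Taking the $L^t$-component of an equation $Dy=[a,y]$ gives
$$Dy\in[\mathfrak c,y].\tag{4.1}$$
In particular, $D$ maps each term of the lower central series of $\mathfrak c$ into the next. So $D$ is nilpotent on $\mathfrak c$.

Fix an even $D\in F$, and let $L^{t,s}$ be the joint generalized eigenspaces of $\operatorname{ad}x$ and $D$. They form a grading of $L$, and $\mathfrak c=L^{0,0}$. So each $L^{t,s}$ is $\mathfrak c$-stable, and by (4.1) it is $F$-stable. On $L^{t,s}$ the operator $D$ has a single eigenvalue. Hence $\operatorname{ad}D$ is nilpotent on $F\subseteq\bigoplus\operatorname{End}(L^{t,s})$. By Engel's theorem $F$ is nilpotent, and so is Ш$(L)$. ∎

The next proof adapts the argument of Duflo and Vergne [DV] on generic coadjoint stabilizers.

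*Proof of Theorem D.* Let $F$ be the space of 2-inner derivations, acting on $W=L\oplus L^*$. Choose $w=(x,\lambda)\in W$ with $\dim Fw$ maximal, and put $C=\{c\in F:cw=0\}$.

First, $Fw=(\operatorname{ad}L)w$. Indeed, a linear functional on $W$, evaluated on $Dw$, has the form $\mu(Dx)+\lambda(Dy)$. If it vanishes for all inner $D$, it vanishes for all 2-inner $D$. Thus $F=\operatorname{ad}L+C$.

Second, $CW\subseteq Fw$. Suppose that $cw'\notin Fw$, and let $f_1w,\dots,f_rw$ be a basis of $Fw$. For all but finitely many $t\ne0$, the vectors $f_j(w+tw')$ and $c(w+tw')=t\,cw'$ are independent. This contradicts maximality.

Now let $c,c'\in C$ and $y\in L$. Applying these two facts to $c(y,0)$ gives $s\in L$ with $cy=[s,x]$ and $\lambda([s,L])=0$. Applying them to $c'(0,\mu)$ gives, for each $\mu\in L^*$, an element $a$ with $\mu\circ c'=\lambda\circ\operatorname{ad}a$. Hence $\mu(c's)=\lambda([a,s])=0$ for all $\mu$, so $c's=0$. Therefore
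$$c'cy=[c's,x]+[s,c'x]=0.$$
So the elements of $C$ commute, and $[F,F]\subseteq\operatorname{ad}L$. ∎

## 5. Proof of Theorem C

A nilpotent Lie algebra of class at most $2$ embeds in a direct sum of its quotients with derived algebra of dimension at most one. Each such quotient embeds in a Heisenberg algebra. Since Ш commutes with direct sums, it suffices to treat a Heisenberg algebra $H=W\oplus kz$. Write its bracket as
$$[w,w']=\bigl(\gamma(w,w')-\gamma(w',w)\bigr)z$$
for a bilinear form $\gamma$ on $W$.

We shall construct a surjection $F\to H$ such that $F$ acts on the kernel $L$ by almost inner derivations. Each $w\in W$ will have many lifts to $F$, indexed by a parameter space $\mathcal P$.

### 5.1. An interpolation lemma

Let $U=k^3$ be the space of columns, with basis $\varepsilon_1,\varepsilon_2,\varepsilon_3$, and let $M=\operatorname{End}U$. Call a coordinate vector *monic* if its first nonzero coordinate, the *pivot*, equals $1$. The monic vectors with a given pivot form an affine space, which we call a *cell*.

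Let $\mathcal P_1$ be the set of monic rows $\lambda\in U^*$, and $\mathcal P_2$ the set of monic columns $u\in U$.

On $M/k1$ use the coordinates $\xi_1,\dots,\xi_8$ given by the six off-diagonal entries $\sigma_{ij}$, followed by $\sigma_{11}-\sigma_{22}$ and $\sigma_{22}-\sigma_{33}$. The pivot of a monic class is $\sigma_{ij}$ or $\sigma_{ii}-\sigma_{jj}$. Let $l$ be the third index, and represent the class by the unique matrix $\sigma$ with $\sigma_{ll}=\sigma_{il}\sigma_{lj}$. These matrices form $\mathcal P_3$. Their entries are polynomial on each cell.

Over any commutative algebra over the coordinate ring of such a cell,
$$\text{if all $2\times2$ minors of $\sigma-t1$ vanish, then }t=0.\tag{5.1}$$
Indeed, for the pivot $\sigma_{ij}$, the minor on rows $i,l$ and columns $j,l$ is $-t$. For the pivot $\sigma_{ii}-\sigma_{jj}$, the matrix $\sigma$ is diagonal with $\sigma_{ll}=0$, and the principal minors on $\{i,l\}$ and $\{j,l\}$ differ by $-t$.

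Put $\mathcal P=\mathcal P_1\sqcup\mathcal P_2\sqcup\mathcal P_3$.

**Lemma 5.1.** *There is a map $e\colon\mathcal P\times\mathcal P\to M$, polynomial on each product of cells, satisfying the polynomial identities*
$$\operatorname{tr}e(p,q)=1,\qquad\lambda\,e(\lambda,q)=0,\qquad e(p,u)\,u=0,$$
$$\operatorname{tr}(\sigma e(\sigma,q))=0=\operatorname{tr}(\sigma e(p,\sigma))$$
*for $p,q\in\mathcal P$, $\lambda\in\mathcal P_1$, $u\in\mathcal P_2$ and $\sigma\in\mathcal P_3$.*

*Proof.* Fix a product of two cells, with coordinate ring $\mathcal O$. A first argument in $\mathcal P_2$, or a second argument in $\mathcal P_1$, imposes no condition. We may replace it by a fixed point of $\mathcal P_1$ or $\mathcal P_2$, respectively. Four cases remain.

For $\lambda$ with pivot $i$ put $\Pi=1-\varepsilon_i\lambda$. For $u$ with pivot $j$ put $\Pi'=1-u\varepsilon_j^T$. These are projections of rank $2$, with $\lambda\Pi=0$ and $\Pi'u=0$.

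*Case $(\lambda,u)$.* The matrix $\Pi'\Pi$ is nonzero over every residue field of $\mathcal O$. So its entries generate $\mathcal O$, and $\operatorname{tr}(\Pi'\Pi e')=1$ for some $e'\in M_3(\mathcal O)$. Take $e=\Pi e'\Pi'$.

*Case $(\lambda,\sigma)$.* Choose $m\ne i$ and put $e_0=\Pi\varepsilon_m\varepsilon_m^T$. Then $\lambda e_0=0$ and $\operatorname{tr}e_0=1$. Let $t=\operatorname{tr}(\sigma e_0)$, and consider the ideal
$$\mathfrak a=\{\operatorname{tr}(\sigma f):f\in M_3(\mathcal O),\ \lambda f=0,\ \operatorname{tr}f=0\}.$$
Taking $f=\Pi e'-\operatorname{tr}(\Pi e')e_0$ with $e'$ arbitrary shows that $(\sigma-t1)\Pi\equiv0$ modulo $\mathfrak a$. Thus $\sigma-t1\equiv(\sigma-t1)\varepsilon_i\lambda$, a column times a row. By (5.1), $t\in\mathfrak a$. Write $t=\operatorname{tr}(\sigma f)$ accordingly and take $e=e_0-f$.

*Case $(\sigma,u)$.* Transpose the previous argument.

*Case $(\sigma,\sigma')$.* Let $l$ be the index attached to the cell of $\sigma$. Matrices of trace one correspond, under the trace pairing, to the linear forms $m\mapsto m_{ll}-\sum c_a\xi_a(m)$ on $M$. We must therefore solve
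$$\sum c_a\xi_a(\sigma)=\sigma_{ll},\qquad\sum c_a\xi_a(\sigma')=\sigma'_{ll}$$
over $\mathcal O$. If the cells differ, the two pivot columns of this system form a unitriangular matrix, so a solution exists. If the cells coincide, then $\sigma_{ll}-\sigma'_{ll}$ lies in the ideal generated by the non-pivot differences $\xi_a(\sigma)-\xi_a(\sigma')$. Choose the non-pivot $c_a$ to satisfy the difference of the two equations, and then choose the pivot coefficient to satisfy the first. ∎

### 5.2. The algebra

Choose $d$ larger than the degrees of all entries of $e$. Let $\mathcal O_d$ be the direct sum, over the cells of $\mathcal P$, of the spaces of polynomials of degree at most $d$. Put $\Delta=\mathcal O_d^*$, and let $\delta_p\in\Delta$ be evaluation at $p\in\mathcal P$. Since $e\in\mathcal O_{d-1}\otimes\mathcal O_{d-1}\otimes M$, it defines a bilinear map $e\colon\Delta\times\Delta\to M$.

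Put $A=\Delta\otimes W$. Define $\chi\colon A\to W$ and $\beta\colon A\times A\to M$ by
$$\chi(f\otimes w)=f(1)w,\qquad\beta(f\otimes w,f'\otimes w')=\gamma(w,w')\,e(f,f').$$
Then $\operatorname{tr}\beta(a,b)=\gamma(\chi a,\chi b)$.

Let $Z$ be a second copy of $U$, and set
$$R=\{r\in\operatorname{Hom}(A,Z):\lambda\,r(\delta_\lambda\otimes w)=0\text{ for all }\lambda\in\mathcal P_1,\ w\in W\}.$$
By Lemma 5.1, $\beta(\cdot,b)u\in R$ for all $b\in A$ and $u\in U$.

Let $S$ be the space of symmetric bilinear maps $s\colon U\times U\to U$ such that $\operatorname{tr}s(u,\cdot)=0$ for all $u$.

**Lemma 5.2.**

1. *If $0\ne u\in U$, every $m\in\mathfrak{sl}(U)$ equals $s(u,\cdot)$ for some $s\in S$.*
2. *Let $\mu\in\mathcal P_1$ and $b\in\ker\chi$. If $\mu\,r(b)=0$ for all $r\in R$, then $\beta(b,A)=\beta(A,b)=0$.*

*Proof.* (1) We may take $u=\varepsilon_1$. Put $s(\varepsilon_1,\varepsilon_j)=m\varepsilon_j$ for all $j$. Put $s(\varepsilon_j,\varepsilon_j)=-m_{1j}\varepsilon_j$ for $j=2,3$, and $s(\varepsilon_2,\varepsilon_3)=0$.

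(2) We first show that every $\phi\in\mathcal O_{d-1}$ with $\phi(\mu)=0$ has the form $\mu\rho$, where $\rho\in\mathcal O_d\otimes Z$ and $\lambda\rho(\lambda)=0$ on $\mathcal P_1$. We work cell by cell. Outside $\mathcal P_1$ there is no constraint on $\rho$.

On the cell of $\mathcal P_1$ with pivot $i$, the vectors $\rho_j=\varepsilon_j-\lambda_j\varepsilon_i$ for $j\ne i$ satisfy $\lambda\rho_j=0$. If $\mu$ has pivot $j\ne i$, then $\mu\rho_j=1$, and we take $\rho=\phi\rho_j$. If $\mu$ has pivot $i$, then $\mu\rho_j=\mu_j-\lambda_j$. In this case write $\phi=\sum\phi_j(\mu_j-\lambda_j)$ with $\deg\phi_j<d$, and take $\rho=\sum\phi_j\rho_j$.

For such $\rho$ and any $\theta\in W^*$ we have $\rho\otimes\theta\in R$. So $b$ annihilates $\phi\otimes\theta$. It also annihilates $1\otimes\theta$, since $\chi b=0$. Hence $b$ annihilates $\mathcal O_{d-1}\otimes W^*$, and the claim follows. ∎

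Define a graded algebra
$$F=\underbrace{A\oplus U\oplus S}_{\text{degree }1}\ \oplus\ \underbrace{M\oplus R}_{\text{degree }2}\ \oplus\underbrace{Z}_{\text{degree }3}$$
whose nonzero brackets, up to skew-symmetry, are
$$[a,b]=\beta(a,b)-\beta(b,a)\in M,\qquad[b,u]=\beta(\cdot,b)u\in R,\qquad[s,u]=s(u,\cdot)\in M,$$
$$[m,u]=mu\in Z,\qquad[a,r]=r(a)\in Z.$$
The Jacobi identity needs checking only on triples $(a,b,u)$ and $(s,u,u')$. For the first,
$$[a,[b,u]]-[b,[a,u]]=\beta(a,b)u-\beta(b,a)u=[[a,b],u].$$
For the second it is the symmetry of $s$.

Define $\pi\colon F\to H$ by $a\mapsto\chi a$ and $m\mapsto(\operatorname{tr}m)z$, and by zero on the other summands. This is a surjective homomorphism. Its kernel is
$$L=\ker\chi\oplus U\oplus S\oplus\mathfrak{sl}(U)\oplus R\oplus Z,$$
a nilpotent Lie algebra of class $3$.

The resulting homomorphism $H\to\operatorname{Der}(L)/\operatorname{ad}L$ is injective. Indeed, every lift of $z$ has an $M$-component of trace one, so it does not centralize $U$. Thus $z$ is not in the kernel, whereas every nonzero ideal of $H$ contains $z$.

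### 5.3. The action is almost inner

Almost inner derivations form a subalgebra, and $W$ generates $H$. So it suffices to show that $A$ acts on $L$ by almost inner derivations.

Let $x\in L$, let $\varphi\in L^*$ satisfy $\varphi([L,x])=0$, and let $w\in W$. We must show that $\varphi([a,x])=0$ whenever $\chi a=w$. Two such elements $a$ differ by an element of $L$, so it is enough to find one. Let $b$, $u$, $r$ be the components of $x$ in $\ker\chi$, $U$, $R$. Then
$$[a,x]=[a,b]+[a,u]+r(a),\qquad[a,b]\in\mathfrak{sl}(U).$$

*Case 1: $\varphi|_Z\ne0$.* Rescale $\varphi$ so that $\mu=\varphi|_Z$ lies in $\mathcal P_1$. Since $\varphi([\mathfrak{sl}(U),x])=0$, we have $u=0$. Since $\varphi([R,x])=0$, Lemma 5.2(2) gives $[A,b]=0$. For $a=\delta_\mu\otimes w$ we get $\varphi([a,x])=\mu\,r(a)=0$, by the definition of $R$.

*Case 2: $\varphi|_Z=0$ and $u\ne0$.* Let $u_0\in\mathcal P_2$ be proportional to $u$, and take $a=\delta_{u_0}\otimes w$. Then $[a,u]=0$ by Lemma 5.1. By Lemma 5.2(1), there is $s\in S$ with $[a,b]=[s,u]=[s,x]$. Hence $\varphi([a,x])=\varphi([s,x])=0$.

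*Case 3: $\varphi|_Z=0$ and $u=0$.* Now $\varphi([a,x])=\varphi([a,b])$. If $\varphi$ vanishes on $\mathfrak{sl}(U)$, any $a$ will do. Otherwise, after rescaling, $\varphi(m)=\operatorname{tr}(\sigma m)$ on $\mathfrak{sl}(U)$ for some $\sigma\in\mathcal P_3$. Take $a=\delta_\sigma\otimes w$. By Lemma 5.1,
$$\varphi([a,b])=\operatorname{tr}(\sigma\beta(a,b))-\operatorname{tr}(\sigma\beta(b,a))=0.$$

Thus $H$ embeds in Ш$(L)$. This proves Theorem C. ∎

## 6. Proof of Theorem E

Let $\mathbb D$ be a finite-dimensional division algebra over $k$. Put $L=\mathbb D\oplus\mathbb D$, with
$$[(v,a),(v',a')]=(av'-a'v,\ aa'-a'a).$$
For $q\in\mathbb D$, the map $D_q(v,a)=(vq,0)$ is a derivation. If $a\ne0$, it agrees at $(v,a)$ with $\operatorname{ad}(-a^{-1}vq,0)$. If $a=0$ and $v\neq0$, it agrees there with $\operatorname{ad}(0,vqv^{-1})$. So $D_q$ is almost inner.

Evaluating on the elements $(v,0)$ shows that $D_q$ is inner exactly when $q$ is central. Hence $q\mapsto-D_q$ embeds the Lie algebra $\mathbb D/Z(\mathbb D)$ in Ш$(L)$. If $\mathbb D$ is noncommutative, this algebra is a form of $\mathfrak{pgl}_n$ over $Z(\mathbb D)$ with $n\geq2$, so it is not solvable. For the real quaternions it is $\mathfrak{so}(3)$.

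Conversely, we show by induction on $\dim L$ that every simple subalgebra $\mathfrak s$ of Ш$(L)$ embeds in a finite-dimensional division algebra over $k$. Together with Levi's theorem, and Frobenius' theorem when $k=\mathbb R$, this proves Theorem E.

Let $N$ be a minimal ideal of $L$. If $\mathfrak s$ maps injectively to Ш$(L/N)$, we use induction. Otherwise $\mathfrak s$ lies in the image of
$$B=\{D\in\operatorname{aDer}(L):DL\subseteq N\},$$
and by Levi's theorem it lifts to a subalgebra of $B$.

If $N$ were non-abelian, it would be a simple direct summand of $L$, and $B$ would consist of inner derivations. So $N$ is abelian. Restriction then maps $B$ to the division algebra $\operatorname{End}_L(N)$. The kernel is abelian, because any two of its elements have zero product. Hence $\mathfrak s$ embeds in $\operatorname{End}_L(N)$. ∎

## 7. Three conjectures

Burde, Dekimpe and Verbeke [BDV] conjectured that $\operatorname{aDer}(L)$ is an ideal of $\operatorname{Der}(L)$. For Lie algebras in characteristic zero this is proved in [SV], where it is also conjectured for superalgebras. Both remaining cases fail.

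**Characteristic $p$.** Let $K=k[t]/(t^p)$ and $L=KP\oplus KQ\oplus KZ$, with the $K$-bilinear Heisenberg bracket $[P,Q]=Z$. The $k$-linear derivation $D(aP+bQ+cZ)=ta'Z$ is almost inner, because $ta'\in aK$. The operator $\partial=d/dt$ is also a derivation of $L$. However, $[\partial,D](tP)=Z\notin[L,tP]$.

**Superalgebras over $\mathbb C$.** Let $L=\mathfrak{sl}_2\ltimes(V\oplus\Pi V)$, where $V=\mathbb C^2$ and $V\oplus\Pi V$ is an abelian ideal. The projection $D$ onto $\Pi V$ is an almost inner derivation, since $v\in\mathfrak{sl}_2\,v$ for all $v$. Let $\delta$ be the odd derivation that identifies $\Pi V$ with $V$ and kills $L_{\bar0}$. Then $[\delta,D]=\delta$. This is not almost inner, because $[L,\Pi V]\subseteq\Pi V$.

It is also conjectured in [SV] that odd almost inner derivations of quasireductive superalgebras are inner. This is proved there when the centre is trivial, but in general it fails for a variant of an example in that paper. Let $L_{\bar0}=V$ be central and $L_{\bar1}=\mathfrak{sl}_2\oplus V$, with $[(g,v),(g',v')]=gv'+g'v$. This superalgebra is quasireductive. The odd derivation $(g,v)\mapsto v$ is almost inner and not inner.

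We do not know whether the nilpotency classes in Theorems A and B are bounded by an absolute constant.
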